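# Asynchronous TeamCTL on Infinite Teams: Normal Forms and Decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** TeamCTL specifies asynchronous hyperproperties by quantifying over time evaluation functions. Its known decidability results require a finite team of traces, whereas a finite system usually has uncountably many traces. We remove this restriction. In the presence of Boolean negation we classify all sets of modalities: model checking and satisfiability are decidable exactly when, besides next operators, only existential *eventually* and universal *globally* are used. Splitting and negation may be nested freely, and the decidable logic is not contained in HyperLTL. The proof gives a normal form in which a team matters only through finitely many counts and its closed set of cluster points, and then applies Rabin's tree theorem. The result also holds under set semantics. For the negation-free fragment of Kontinen, Sandström and Virtema, we show that model checking is PSPACE-complete on all Kripke structures.

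## 1 Introduction

A hyperproperty [6] constrains the set of executions of a system as a whole. Logics such as HyperLTL [5] specify hyperproperties by quantifying over a fixed number of traces. Logics with *team semantics* [12] evaluate a formula on a whole collection of traces, called a team, and their disjunction splits the team in two. Together with the Boolean negation $\sim$, splitting amounts to quantification over subteams. A central aim of the area is to keep this power in a logic whose model checking problem is decidable.

The two original semantics of TeamLTL illustrate the difficulty. Under the synchronous semantics, model checking with $\sim$ is as hard as third-order arithmetic [14]. The known decidable fragments restrict splitting or negation, or impose a semantic coherence condition [4, 12, 19]. Under the asynchronous semantics, Kontinen, Sandström and Virtema [10] obtained decidability for a large fragment with $\sim$. That fragment, however, expresses only Boolean combinations of HyperLTL sentences with one quantifier [11].

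Gutsfeld, Meier, Ohrem and Virtema [8] introduced TeamCTL to cover the ground between these extremes. Its modalities quantify over *time evaluation functions* (tefs), which schedule the traces against a global clock. They showed that model checking is highly undecidable once Boolean disjunction is added. They obtained decidability for finite teams of fixed size and restricted tefs. In [10, Section 6] the restriction on tefs was lifted for a negation-free fragment, by a translation to asynchronous TeamLTL. The translation is correct only on finite teams, as an example there shows.

On infinite teams, tefs express uniform bounds. For instance,
$$\sim\big(\top\vee(\mathsf F_\exists\,\mathit{req}\ \wedge\sim\mathsf F_\exists\,\mathit{grant})\big)$$
says that whenever the first requests of a set of executions arrive within a common bound, so do the first grants. The formula $\mathsf G_\forall\mathsf F_\exists p\vee\mathsf G_\forall\mathsf F_\exists q$ asks for a division of the executions into a class where $p$ recurs uniformly and a class where $q$ does. It fails on the team $\{\{p\},\{q\}\}^\omega$, although it holds on every finite subteam.

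**Our contribution.** We prove the following for unrestricted tefs and arbitrary teams.

1. A set of TeamCTL modalities, together with $\mathsf X$ and $\sim$, has decidable model checking if and only if it is contained in $\{\mathsf X_\exists,\mathsf X_\forall,\mathsf F_\exists,\mathsf G_\forall\}$. The same holds for satisfiability (Theorem 15).
2. Decidability extends to $\mathsf U_\exists$ with a syntactically restricted left argument, to all generalised atoms, and to set semantics (Theorem 14).
3. The fragment of [10, Section 6] has PSPACE-complete model checking on all Kripke structures (Theorem 16).
4. The decidable logic is not contained in HyperLTL (Theorem 18).

To our knowledge, this is the first decidable temporal team logic that is closed under both splitting and Boolean negation and is not contained in HyperLTL.

| Logic | Model checking | Satisfiability | Reference |
|---|---|---|---|
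| left-flat TeamCTL$(\mathsf X,\mathsf G_\forall,\mathsf M_\exists,\sqcup)$, finite teams | in PSPACE | | [10] |
| the same, all Kripke structures | PSPACE-complete | | Thm. 16 |
| left-plain TeamCTL$(\sim)$, multisets or sets | in TOWER(poly) | in TOWER(poly) | Thm. 14 |
| TeamCTL$(\mathsf X,O,\sim)$ with $O\in\{\mathsf G_\exists,\mathsf F_\forall,\mathsf U_\exists,\mathsf U_\forall\}$ | undecidable | undecidable | Thm. 15 |

*Table 1: Summary of the results. TOWER(poly) denotes time bounded by a tower of twos of polynomial height.*

The main new step is to replace quantification over arbitrary subteams by quantification over closed sets of cluster points. Several ingredients have earlier sources. Our normal form generalises the quasi-flat form of Lück [13], as used in [10], by replacing flat formulae with formulae that define ideals of teams. These formulae use the intuitionistic implication of [1], studied for synchronous temporal teams in [4]. Their temporal connectives resemble those of topological intuitionistic temporal logic [3, 7]. Treating ideals as closed sets in a tree goes back to Rabin [15]. The undecidability proof adapts the synchronisation technique of [8].

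## 2 Preliminaries

Fix a finite set AP of propositions and let $\Sigma=2^{\mathrm{AP}}$. A *trace* is an element of $\Sigma^\omega$. A *team* is a multiset of traces, that is, a family of traces over an arbitrary index set. Subteams and disjoint unions $\uplus$ refer to the indices. The *support* of a team is the set of traces occurring in it. For $f\colon T\to\mathbb N$, the team $T[f]$ is obtained by replacing each member $t$ with its suffix from position $f(t)$. We write $T[n]$ if $f$ has the constant value $n$.

For an LTL formula $\theta$, the *flat atom* $\langle\theta\rangle$ holds in $T$ if every member of $T$ satisfies $\theta$. Literals are special flat atoms, as are $\top$ and $\bot$. Thus $\bot$ holds only in the empty team. Conjunction, the Boolean disjunction $\sqcup$ and the Boolean negation $\sim$ are classical. Moreover,

- $T\models\varphi\vee\psi$ iff $T=T_1\uplus T_2$ for some $T_1\models\varphi$ and $T_2\models\psi$;
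- $T\models\mathsf X\varphi$ iff $T[1]\models\varphi$.

A *tef* for $T$ is a sequence of functions $\tau(0),\tau(1),\ldots\colon T\to\mathbb N$ with $\tau(0)=0$. In each step, every value stays the same or increases by one, and at least one value increases. By convention, the sequence of empty functions is a tef for the empty team. We use the formulation of TeamCTL from [10].

**Definition 1.** Read $Q=\exists$ as "for some tef $\tau$" and $Q=\forall$ as "for every tef $\tau$".

- $T\models\mathsf X_Q\varphi$ iff $Q$: $T[\tau(1)]\models\varphi$.
- $T\models\mathsf G_Q\varphi$ iff $Q$: $T[\tau(k)]\models\varphi$ for all $k$.
- $T\models\varphi\,\mathsf U_Q\psi$ iff $Q$: there is $k$ with $T[\tau(k)]\models\psi$ and $T[\tau(j)]\models\varphi$ for all $j<k$.

We put $\mathsf F_Q\varphi:=\top\mathsf U_Q\varphi$ and $\psi\,\mathsf M_\exists\varphi:=\varphi\,\mathsf U_\exists(\varphi\wedge\psi)$. The logic TeamCTL$(\mathcal C)$ is built from literals by $\wedge$, $\vee$ and the operators in $\mathcal C$.

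Note the dualities $\mathsf X_\forall\varphi\equiv{\sim}\mathsf X_\exists{\sim}\varphi$, $\ \mathsf G_\forall\varphi\equiv{\sim}\mathsf F_\exists{\sim}\varphi$ and $\mathsf G_\exists\varphi\equiv{\sim}\mathsf F_\forall{\sim}\varphi$.

**Definition 2.** A formula is *plain* if it belongs to TeamCTL$(\mathsf X,\mathsf G_\forall,\mathsf M_\exists)$. *Left-plain* TeamCTL$(\sim)$ is given by the grammar
$$\varphi::=\langle\theta\rangle\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid{\sim}\varphi\mid\mathsf X\varphi\mid\mathsf X_\exists\varphi\mid\pi\,\mathsf U_\exists\varphi,\qquad\pi\text{ plain}.$$

In this logic $\sqcup$, $\mathsf X_\forall$, $\mathsf F_\exists$ and $\mathsf G_\forall$ can be applied to arbitrary formulae. It also expresses dependence atoms, inclusion atoms and all other generalised atoms of [10], since these are Boolean combinations of flat atoms. The *left-flat* fragment of TeamCTL$(\mathsf X,\mathsf G_\forall,\mathsf M_\exists,\sqcup)$ from [10] requires $\pi$ to be plain in all subformulae $\mathsf G_\forall\pi$ and $\psi\,\mathsf M_\exists\pi$.

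*Model checking* asks whether the set $\mathrm{Traces}(K)$ of a finite Kripke structure $K$ satisfies a given formula. The structure has one initial state, and every state has a successor. (In [8] a trace is counted once for each path that generates it. That version reduces to ours by labelling each state with a fresh proposition.) *Satisfiability* asks whether some nonempty team satisfies the formula.

We use Rabin's theorem in the following form [15, 17]. On the full tree $\Gamma^*$ over a finite alphabet, monadic second-order logic (MSO) and nondeterministic parity tree automata are effectively equivalent, and emptiness is decidable. A Boolean operation, a block of projections, and an emptiness test each cost a bounded number of exponentials.

## 3 Ideal Formulae and Cluster Points

We introduce an auxiliary logic whose formulae define ideals of teams. Write $\alpha^{<n}$ for $\alpha\wedge\mathsf X\alpha\wedge\dots\wedge\mathsf X^{n-1}\alpha$, with $\alpha^{<0}=\top$.

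**Definition 3.** *Ideal formulae* are given by
$$\alpha::=\langle\theta\rangle\mid\mathsf{fin}\mid\alpha\wedge\alpha\mid\alpha\vee\alpha\mid\mathsf X\alpha\mid\alpha\to\alpha\mid\alpha\,\mathsf H\,\alpha\mid\alpha\,\mathsf U_b\,\alpha .$$
The new connectives have the following semantics.

- $T\models\mathsf{fin}$ iff $T$ is finite.
- $T\models\alpha\to\beta$ iff every subteam of $T$ that satisfies $\alpha$ satisfies $\beta$.
- $T\models\alpha\,\mathsf H\,\beta$ iff $T\models\alpha^{<n}\to\mathsf X^n\beta$ for all $n$.
- $T\models\alpha\,\mathsf U_b\,\varphi$ iff there is a finite partition $T=T_0\uplus\dots\uplus T_n$ such that $T_i\models\alpha^{<i}$ for all $i$ and $T_0[0]\uplus\dots\uplus T_n[n]\models\varphi$.

We also use the last clause when $\varphi$ is not an ideal formula. We write $\mathsf G\alpha$ for $\top\,\mathsf H\,\alpha$.

Let $\alpha^\circ$ be the LTL formula obtained by reading $\alpha$ classically. Here $\mathsf{fin}^\circ$ is *true*, $\mathsf U_b$ becomes $\mathsf U$, and $(\alpha\,\mathsf H\,\beta)^\circ=\neg(\alpha^\circ\,\mathsf U\,\neg\beta^\circ)$. The next two lemmas are proved in the Appendix.

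**Lemma 4.** *Let $\alpha$ be an ideal formula.*

*(a) The class of teams satisfying $\alpha$ contains the empty team and is closed under subteams and finite disjoint unions.*

*(b) A finite team satisfies $\alpha$ iff all its members satisfy $\alpha^\circ$.*

*(c) If $\mathsf{fin}$ does not occur in $\alpha$, the truth of $\alpha$ depends only on the support of the team.*

**Lemma 5.** *For every ideal formula $\alpha$ and every formula $\varphi$,*
$$\alpha\,\mathsf U_\exists\varphi\equiv\varphi\sqcup(\alpha\wedge\alpha\,\mathsf U_b\varphi),\qquad\varphi\,\mathsf M_\exists\alpha\equiv\alpha\,\mathsf U_b(\alpha\wedge\varphi),\qquad\mathsf G_\forall\alpha\equiv\mathsf G\alpha .$$
*Hence every plain formula is equivalent to an ideal formula built from literals by $\wedge,\vee,\mathsf X,\mathsf G,\mathsf U_b$.*

Put $\alpha^*:=\alpha\vee\mathsf{fin}$. It says that $\alpha$ holds after deleting finitely many members. By Lemma 4,
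$$\alpha\equiv\langle\alpha^\circ\rangle\wedge\alpha^*.\tag{1}$$
An ideal formula is *asymptotic* if all finite teams satisfy it. In that case $\alpha\equiv\alpha^*$, and its truth is unaffected by adding or deleting finitely many members. Every $\alpha^*$ is asymptotic.

### 3.1 From teams to closed sets

Fix a finite set $S$ of ideal formulae that is closed under subformulae, and let $\Gamma=\Sigma\times2^S$. Annotate each trace $t$ by the word $\lambda(t)\in\Gamma^\omega$ whose $i$th letter is
$$\big(t[i],\ \{\beta\in S:\text{the suffix of }t\text{ from position }i\text{ satisfies }\beta^\circ\}\big).$$
The map $\lambda$ commutes with the shift $\sigma$, which deletes the first letter. We give $\Gamma^\omega$ its usual compact metric, and write $[u]$ for the set of words with prefix $u$.

A word $x\in\Gamma^\omega$ is a *cluster point* of $T$ if, for each prefix $u$ of $x$, infinitely many members $t$ have $\lambda(t)\in[u]$. The cluster points form a closed set $\mathrm{Acc}(T)$. They need not be annotations of traces. By compactness:

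- every open set containing $\mathrm{Acc}(T)$ contains $\lambda(t)$ for all but finitely many members $t$;
- $\mathrm{Acc}(T)=\emptyset$ iff $T$ is finite;
- $\mathrm{Acc}(T\uplus T')=\mathrm{Acc}(T)\cup\mathrm{Acc}(T')$ and $\mathrm{Acc}(T[n])=\sigma^n\mathrm{Acc}(T)$.

**Lemma 6.** *(a) Let $V_1,\dots,V_r$ be subteams of $T$, and let $D_j\subseteq\mathrm{Acc}(V_j)$ be closed. There are pairwise disjoint countable subteams $W_j\subseteq V_j$ with $\mathrm{Acc}(W_j)=D_j$.*

*(b) If $\mathrm{Acc}(T)=D_0\cup\dots\cup D_n$ with each $D_i$ closed, there is a partition $T=T_0\uplus\dots\uplus T_n$ with $\mathrm{Acc}(T_i)\subseteq D_i$.*

*Proof.* (a) Enumerate the pairs $(j,u)$ such that $u$ is a prefix of a point of $D_j$. For each pair in turn, put into $W_j$ an unused member of $V_j$ whose annotation lies in $[u]$. Infinitely many are available. Every point of $D_j$ is then a cluster point of $W_j$. A point outside $D_j$ has a prefix $v$ with $[v]\cap D_j=\emptyset$. Only the finitely many members chosen for pairs $(j,u)$ with $|u|<|v|$ can have their annotation in $[v]$, so this point is not a cluster point of $W_j$.

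(b) The claim is trivial if $T$ is finite. Otherwise put each member $t$ into a part $T_i$ for which $D_i$ is nonempty and nearest to $\lambda(t)$. If $x\in\mathrm{Acc}(T_i)$, then members of $T_i$ come arbitrarily close to $x\in\mathrm{Acc}(T)$, and hence arbitrarily close to $D_i$. So $x\in D_i$. ∎

**Definition 7.** Let $C\subseteq\Gamma^\omega$ be closed and let $\beta\in S$. We write $C\Vdash\beta$ if $\beta$ belongs to the first letter of every point of $C$ and the following clause holds. The sets $D$ and $D_i$ range over closed subsets of $C$.

| $\beta$ | clause |
|---|---|
| $\langle\theta\rangle$ | none |
| $\mathsf{fin}$ | $C=\emptyset$ |
| $\alpha\wedge\alpha'$ | $C\Vdash\alpha$ and $C\Vdash\alpha'$ |
| $\mathsf X\alpha$ | $\sigma C\Vdash\alpha$ |
| $\alpha\vee\alpha'$ | $C=D_0\cup D_1$ with $D_0\Vdash\alpha$ and $D_1\Vdash\alpha'$ |
| $\alpha\,\mathsf U_b\alpha'$ | $C=D_0\cup\dots\cup D_n$ with $\sigma^iD_i\Vdash\alpha'$ and $\sigma^mD_i\Vdash\alpha$ for all $m<i$ |
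| $\alpha\to\alpha'$ | for all $D$: if $D\Vdash\alpha$, then $D\Vdash\alpha'$ |
| $\alpha\,\mathsf H\,\alpha'$ | for all $D$ and $n$: if $\sigma^mD\Vdash\alpha$ for all $m<n$, then $\sigma^nD\Vdash\alpha'$ |

By the induction used for Lemma 4(a), the family $\{C:C\Vdash\beta\}$ contains $\emptyset$ and is closed under closed subsets and finite unions.

**Theorem 8.** *For every team $T$ and every $\beta\in S$, we have $T\models\beta^*$ iff $\mathrm{Acc}(T)\Vdash\beta$.*

*Proof.* We use induction on $\beta$. All points of $\mathrm{Acc}(T)$ have $\beta$ in their first letter iff all but finitely many members of $T$ satisfy $\beta^\circ$. Both sides of the claim imply this condition, and neither is affected by deleting finitely many members. So we may assume $T\models\langle\beta^\circ\rangle$. By (1), it remains to show that $T\models\beta$ iff $\mathrm{Acc}(T)$ satisfies the clause for $\beta$. The cases of atoms, $\wedge$ and $\mathsf X$ are immediate.

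Suppose $\beta$ is $\alpha\vee\alpha'$ or $\alpha\,\mathsf U_b\alpha'$. If a partition of $T$ witnesses $\beta$, the cluster sets of its parts witness the clause, by the induction hypothesis. Conversely, Lemma 6(b) turns a closed cover witnessing the clause into a partition of $T$. The parts are subject to finitely many requirements. By the induction hypothesis, each requirement holds after deleting finitely many members. Hence $T\models\beta^*$, and so $T\models\beta$.

Suppose $\beta=\alpha\,\mathsf H\,\alpha'$ and $T\models\beta$. Let $D\subseteq\mathrm{Acc}(T)$ be closed, with $\sigma^mD\Vdash\alpha$ for all $m<n$. By Lemma 6(a), choose $W\subseteq T$ with $\mathrm{Acc}(W)=D$. By the induction hypothesis, after deleting finitely many members we have $W\models\alpha^{<n}$. Thus $W[n]\models\alpha'$, and so $\sigma^nD\Vdash\alpha'$.

Conversely, assume the clause, and let $W\subseteq T$ satisfy $\alpha^{<n}$. The clause for $D=\mathrm{Acc}(W)$ and the induction hypothesis give $W[n]\models(\alpha')^*$. Each member of $W$ satisfies $\beta^\circ$, and satisfies $\alpha^\circ$ at all positions below $n$. It therefore satisfies $(\alpha')^\circ$ at position $n$. By (1), $W[n]\models\alpha'$.

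The case of $\to$ is the same argument without shifts. ∎

Applying Lemma 6(a) with $D_j=\mathrm{Acc}(V_j)$ gives the following.

**Corollary 9.** *Let $V_1,\dots,V_r\subseteq T$ and $V_j\not\models\beta_j$, where each $\beta_j$ is asymptotic. There are pairwise disjoint $W_j\subseteq V_j$ with $W_j\not\models\beta_j$.*

### 3.2 From closed sets to tree automata

Identify a closed set with the set of finite prefixes of its points, which is a subset of the tree $\Gamma^*$. Inclusion and union of closed sets then become inclusion and union of sets of nodes. Put $v^{-1}C=\{x:vx\in C\}$. This is the subtree at the node $v$.

**Theorem 10.** *For every $\beta\in S$, one can compute a parity tree automaton that accepts exactly the closed sets $C$ with $C\Vdash\beta$.*

*Proof.* We use induction on $\beta$. It suffices to express each clause in MSO, given automata for the immediate subformulae. The first-letter condition and the clauses for $\mathsf{fin}$, $\wedge$, $\vee$ and $\to$ are already in this form. For the other clauses we use closure under subsets and finite unions.

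The clause for $\mathsf X\alpha$ says that $a^{-1}C\Vdash\alpha$ for all $a\in\Gamma$.

The clause for $\alpha\,\mathsf H\,\alpha'$ says the following for every node $u$ and every closed $D\subseteq C\cap[u]$: if $v^{-1}D\Vdash\alpha$ for all proper prefixes $v$ of $u$, then $u^{-1}D\Vdash\alpha'$.

For $\alpha\,\mathsf U_b\alpha'$ we must eliminate the unbounded number of sets $D_i$. Call a closed set $D$ *good at $v$* if

- $D\subseteq[v]$ and $v^{-1}D\Vdash\alpha'$, and
- $w^{-1}D\Vdash\alpha$ for every proper prefix $w$ of $v$.

This is an MSO property. The clause says that $C$ is a finite union of sets, each good at some node. Let the automaton for $\alpha'$ have $q$ states. We claim that the clause is equivalent to the following MSO statement:

> Every $x\in C$ has a prefix $u$ such that $C\cap[u]$ is a union of at most $2^q$ sets, each good at some node.

The statement implies the clause by compactness. For the converse, let $C=\bigcup_lD_l$ be a finite union with $D_l$ good at $v_l$, and let $x\in C$. Take a prefix $u$ of $x$ that is longer than all the $v_l$. Write $D_l\cap[u]=uE_l$ and discard the empty sets. For the remaining indices, $u=v_lw_l$ for some word $w_l$, and $uE_l$ is good at $v_l$.

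For a word $w$, let $\mathcal F_w$ be the family of nonempty closed sets $E$ with $wE\Vdash\alpha'$. Outside the subtree at $w$, the tree of $wE$ does not depend on $E$. So $\mathcal F_w$ is determined by the set of states that a run accepting outside this subtree can assign to $w$. Hence there are at most $2^q$ distinct families $\mathcal F_w$.

Suppose $\mathcal F_{w_l}=\mathcal F_{w_m}$ and $|v_l|\le|v_m|$. Then $w_lE_m\Vdash\alpha'$, and every proper prefix of $v_l$ is a proper prefix of $v_m$. So $uE_m$ is good at $v_l$, and can be merged with $uE_l$. After all such merges, at most $2^q$ sets remain. ∎

Each connective, including a conjunction of any arity, costs a bounded number of exponentials in this construction.

## 4 Normal Form Theorems

### 4.1 Multiset semantics

A *counting atom* $\#_k\theta$ says that at least $k$ members satisfy the LTL formula $\theta$. A *normal form* is a Boolean combination of counting atoms and ideal formulae.

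A *block* is an expression
$$[\gamma_1,\dots,\gamma_m\mid\alpha\mid\beta_1,\dots,\beta_r],$$
where the $\gamma_i$ are LTL formulae, $\alpha$ is an ideal formula, and the $\beta_j$ are asymptotic ideal formulae. It holds in $T$ if one can *mark* distinct members $t_1,\dots,t_m$ with $t_i\models\gamma_i$, so that the team $R$ of unmarked members satisfies $\alpha$ and none of the $\beta_j$.

**Lemma 11.** *Normal forms and Boolean disjunctions of blocks can be effectively translated into each other.*

*Proof.* By (1), a block is the conjunction of $\alpha^*$, the formulae ${\sim}\beta_j$, and the condition that the marking can be chosen so that all unmarked members satisfy $\alpha^\circ$. This condition depends only on how many members, counted up to $m+1$, satisfy each Boolean combination of $\gamma_1,\dots,\gamma_m,\alpha^\circ$. So it is a Boolean combination of counting atoms.

Conversely, take a normal form. By (1) we may assume that its ideal formulae are asymptotic. Let $\theta_1,\dots,\theta_s$ be the complete Boolean combinations of the LTL formulae in its counting atoms, and let $k$ bound the thresholds. The normal form is a disjunction of formulae $\chi\wedge\alpha\wedge\bigwedge_j{\sim}\beta_j$. Here $\alpha$ and the $\beta_j$ are asymptotic, and $\chi$ prescribes, for each $l$, either exactly $k_l<k$ members satisfying $\theta_l$ or at least $k$ of them.

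Such a formula is a block. Mark $k_l$, respectively $k$, members for each $\theta_l$. As the middle field take $\alpha\wedge\langle\theta\rangle$, where $\theta$ is the disjunction of those $\theta_l$ for which "at least $k$" is prescribed. ∎

**Theorem 12.** *Normal forms are effectively closed under $\wedge$, $\sim$, $\vee$, $\mathsf X$, $\mathsf X_\exists$, and $\varphi\mapsto\pi\,\mathsf U_b\varphi$ for ideal formulae $\pi$. Consequently, every left-plain formula is effectively equivalent to a normal form.*

*Proof.* The second claim follows from the first by Lemma 5. Closure under $\wedge$ and $\sim$ is trivial. The other operations distribute over $\sqcup$, so by Lemma 11 it suffices to apply them to blocks. We claim that
$$\mathsf X[\vec\gamma\mid\alpha\mid\vec\beta]\equiv[(\mathsf X\gamma_i)_i\mid\mathsf X\alpha\mid(\mathsf X\beta_j)_j],\tag{2}$$
$$[\vec\gamma\mid\alpha\mid\vec\beta]\vee[\vec\gamma'\mid\alpha'\mid\vec\beta']\equiv[\vec\gamma,\vec\gamma'\mid\alpha\vee\alpha'\mid(\alpha\to\beta_j)_j,(\alpha'\to\beta'_j)_j],\tag{3}$$
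$$\pi\,\mathsf U_b[\vec\gamma\mid\alpha\mid\vec\beta]\equiv[(\pi^\circ\mathsf U\gamma_i)_i\mid\pi\,\mathsf U_b\alpha\mid(\pi\,\mathsf H(\alpha\to\beta_j))_j].\tag{4}$$
The formulae in the last fields are asymptotic by Lemma 4(b). Equivalence (2) is clear.

Consider (3). From left to right, keep both markings. The unmarked part of the first team refutes each $\alpha\to\beta_j$, and that of the second team refutes each $\alpha'\to\beta'_j$.

From right to left, split the unmarked team as $R=R_1\uplus R_2$ with $R_1\models\alpha$ and $R_2\models\alpha'$. There are subteams $W_j,W_j'\subseteq R$ with $W_j\models\alpha\wedge{\sim}\beta_j$ and $W'_j\models\alpha'\wedge{\sim}\beta'_j$. By Corollary 9 we may take all of them to be pairwise disjoint. Move each $W_j$ to $R_1$ and each $W'_j$ to $R_2$. By Lemma 4(a), the new parts still satisfy $\alpha$ and $\alpha'$, and they refute all the $\beta_j$ and all the $\beta_j'$, respectively. Adding the marked members to their respective sides gives the required split.

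Consider (4). From left to right, take a witnessing partition and a marking of the shifted team. Before shifting, the marked members satisfy the formulae $\pi^\circ\mathsf U\gamma_i$. The unmarked members form $R=R_0\uplus\dots\uplus R_n$ with $R_l\models\pi^{<l}\wedge\mathsf X^l\alpha$. Hence $R\models\pi\,\mathsf U_b\alpha$. For each $j$, the union of the teams $R_l[l]$ refutes $\beta_j$, so one of them does. That $R_l$ shows $R\not\models\pi\,\mathsf H(\alpha\to\beta_j)$.

From right to left, there are numbers $n_j$ and subteams $W_j\subseteq R$ with
$$W_j\models\pi^{<n_j}\wedge\mathsf X^{n_j}\alpha\qquad\text{and}\qquad W_j\not\models\mathsf X^{n_j}\beta_j.$$
By Corollary 9 we may take the $W_j$ to be pairwise disjoint. Shift $W_j$ by $n_j$. Shift each marked member to a position witnessing $\pi^\circ\mathsf U\gamma_i$. Shift all other members as in a witness for $R\models\pi\,\mathsf U_b\alpha$. Only finitely many shifts occur. By Lemma 4, the members shifted by $l$ together satisfy $\pi^{<l}$, and the shifted team satisfies $[\vec\gamma\mid\alpha\mid\vec\beta]$.

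Finally, on a nonempty team, $\mathsf X_\exists$ advances some nonempty subteam by one step. For $B=[\gamma_1,\dots,\gamma_m\mid\alpha\mid\vec\beta]$ and $i\le m$, put
$$B^{(i)}=[\gamma_1',\dots,\gamma_m'\mid\alpha\vee\mathsf X\alpha\mid((\alpha\to\beta_j)\wedge\mathsf X(\alpha\to\beta_j))_j],$$
where $\gamma_i'=\mathsf X\gamma_i$, and $\gamma'_l=\gamma_l\vee\mathsf X\gamma_l$ for $l\ne i$. Apply the argument for (4), with $\pi=\top$ and only the shifts $0$ and $1$. It shows that $B^{(i)}$ holds iff $B$ can be made true by advancing a subteam that contains the $i$th marked member.

If only unmarked members advance, one of them can be marked in addition, since afterwards it satisfies $\alpha^\circ$. The resulting block $B_+=[\vec\gamma,\alpha^\circ\mid\alpha\mid\vec\beta]$ implies $B$. Therefore
$$\mathsf X_\exists B\equiv(\bot\wedge B)\sqcup B^{(1)}\sqcup\dots\sqcup B^{(m)}\sqcup B_+^{(m+1)}.\qquad∎$$

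### 4.2 Set semantics

Under *set semantics*, teams are sets of traces, and unions replace disjoint unions in the clauses for $\vee$ and $\mathsf U_b$. In this setting we take the left-plain logic to be built from flat atoms by $\wedge,\vee,\sim,\mathsf X$ and $\pi\,\mathsf U_b$, with $\pi$ plain. The operator $\mathsf U_b$ is then the lax until of [10], with the shifts required to be bounded over the team.

**Theorem 13.** *Under set semantics, every left-plain formula is effectively equivalent to a Boolean combination of ideal formulae without $\mathsf{fin}$.*

*Proof.* By Lemma 4(a) and (c), ideal formulae without $\mathsf{fin}$ mean the same under both semantics and are closed under finite unions of sets. A Boolean combination of them is a disjunction of formulae $\alpha\wedge\bigwedge_j{\sim}\beta_j$. Treat these as blocks with no marked members and with arbitrary $\beta_j$.

Equivalences (2)–(4) remain valid. The proofs from left to right are unchanged. From right to left, overlaps are now allowed, so the witnesses $W_j$ are simply added to the relevant parts. Corollary 9 is not needed. ∎

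## 5 Computational Properties

**Theorem 14.** *Model checking and satisfiability of left-plain TeamCTL$(\sim)$ are decidable in TOWER(poly), under both multiset and set semantics. Every satisfiable formula has a countable model.*

*Proof.* By Theorems 12 and 13, it suffices to treat a normal form $\Psi$. By (1), we may assume that its ideal formulae are asymptotic. Let $S$ be the set of their subformulae.

Let $T=\mathrm{Traces}(K)$. A counting atom asks whether an $\omega$-regular language has at least $k$ elements, which is decidable. The language $\lambda(T)$ is effectively $\omega$-regular, and $\lambda$ is injective. A word $x$ lies in $\mathrm{Acc}(T)$ iff every prefix of $x$ extends to a word of $\lambda(T)$ other than $x$. So the tree of $\mathrm{Acc}(T)$ is MSO-definable in $\Gamma^*$. By Theorems 8 and 10, we can decide each ideal formula of $\Psi$ on $T$. This decides model checking.

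Now let $T$ be any nonempty model of $\Psi$. By Lemma 6(a), it has a countable subteam with the same cluster points. Add finitely many members, so that the subteam is nonempty and satisfies the counting atoms of $\Psi$ that are true in $T$. By Theorem 8, the result is a countable model of $\Psi$.

Let $K_{\mathrm{all}}$ generate, after its initial state, all traces over AP and one fresh proposition. If the fresh proposition is ignored, every trace occurs uncountably often in $\mathrm{Traces}(K_{\mathrm{all}})[1]$. So this team contains a copy of every countable team. Thus $\Psi$ is satisfiable iff
$$\mathrm{Traces}(K_{\mathrm{all}})\models\mathsf X\big(\top\vee({\sim}\bot\wedge\Psi)\big).$$
This is decidable by Theorem 12 and the previous argument.

For the time bound, each operator of the input $\varphi$ costs a bounded number of exponentials in Section 4. It also increases the nesting depth of the ideal formulae by a bounded amount, if a conjunction of any arity counts as one level. Theorem 10 therefore adds $O(|\varphi|)$ further exponentials. ∎

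We next show that no further modality can be added.

**Theorem 15.** *Let $\mathcal C\subseteq\{\mathsf X_\exists,\mathsf X_\forall,\mathsf F_\exists,\mathsf F_\forall,\mathsf G_\exists,\mathsf G_\forall,\mathsf U_\exists,\mathsf U_\forall\}$. If $\mathcal C\subseteq\{\mathsf X_\exists,\mathsf X_\forall,\mathsf F_\exists,\mathsf G_\forall\}$, then model checking and satisfiability of TeamCTL$(\mathsf X,\mathcal C,\sim)$ are decidable. Otherwise both are undecidable.*

*Proof.* The first claim follows from Theorem 14. For the second, $\mathsf U_\forall$ defines $\mathsf F_\forall$, which defines $\mathsf G_\exists$. So $\mathsf G_\exists$ or $\mathsf U_\exists$ is available. Following [8], we synchronise the traces with an alternating proposition $o$. Put $a:=o\sqcup\neg o$, and define
$$\Box\varphi:=\mathsf G_\exists(a\wedge\varphi)\qquad\text{or}\qquad\Box\varphi:={\sim}\big(a\,\mathsf U_\exists(a\wedge{\sim}\varphi)\big).$$

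Call a team *clocked* if it satisfies $a$ and the value of $o$ alternates on every member. Subteams and shifts $T[n]$ of clocked teams are clocked. In a nonempty clocked team, each step of a tef changes the value of $o$ on some member. So the step preserves $a$ only if all members advance. Hence, on clocked teams, $T\models\Box\varphi$ iff $T[n]\models\varphi$ for all $n$.

Let $\chi:=(o\wedge\mathsf X\neg o)\sqcup(\neg o\wedge\mathsf Xo)$. If $T\models o\wedge\Box\chi$, the same observation shows by induction on $n$ that $T[n]\models\chi$ for all $n$. So $T$ is clocked.

It is undecidable whether a finite set of Wang tiles tiles the plane [2]. By compactness, this is equivalent to tiling the octant $\{(i,j):0\le i\le j\}$. Let $R_1$ and $R_2$ be the compatibility relations in the directions of $i$ and $j$. Use a proposition $x$ and two disjoint copies $D_0,D_1$ of the tile set as propositions.

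Write $\mathsf Ed:={\sim}\neg d$, which says that some member satisfies $d$. For $\theta\in\{x,\ x\vee\mathsf Xx\}$, let $\bar\theta$ be the negation normal form of $\neg\theta$, and write $\theta\Rightarrow\varphi$ for $\bar\theta\vee(\theta\wedge\varphi)$. This says that the subteam of members satisfying $\theta$ satisfies $\varphi$. For $b\in\{0,1\}$, let $\Phi_b$ be the conjunction of
$$x\Rightarrow\Box\Big(\bigsqcup_{d\in D_b}\mathsf Ed\ \wedge\bigwedge_{\substack{d,d'\in D_b\\(d,d')\notin R_2}}{\sim}(\mathsf Ed\wedge\mathsf X\mathsf Ed')\Big)$$
and
$$(x\vee\mathsf Xx)\Rightarrow\mathsf X\Box\bigwedge_{\substack{d\in D_b,\ d'\in D_{1-b}\\(d,d')\notin R_1}}{\sim}(\mathsf Ed\wedge\mathsf Ed').$$
Put $\Phi:=o\wedge\Box\chi\wedge\Box\big((o\wedge\Phi_0)\sqcup(\neg o\wedge\Phi_1)\big)$.

Suppose $T\models\Phi$. For $i\le j$, choose $d(i,j)\in D_{i\bmod2}$ such that some member has $x$ at position $i$ and $d(i,j)$ at position $j$. The first conjunct of $\Phi_b$ makes this possible and enforces $R_2$. The second enforces $R_1$. So $d$ is a tiling.

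Conversely, let $d$ be a tiling. Let $t_i$ have $o$ at the even positions, $x$ at position $i$ only, and the copy of $d(i,j)$ from $D_{i\bmod2}$ at each position $j\ge i$. Then $\{t_i:i\in\mathbb N\}\models\Phi$.

Thus a tiling exists iff $\Phi$ is satisfiable, and also iff $\mathrm{Traces}(K_{\mathrm{all}})\models\mathsf X(\top\vee\Phi)$. ∎

In the $\mathsf U_\exists$ version of this proof, the only left argument is $o\sqcup\neg o$. So a single Boolean disjunction in that position already makes the logic of Definition 2 undecidable.

Without Boolean negation, tree automata can be avoided.

**Theorem 16.** *Model checking for left-flat TeamCTL$(\mathsf X,\mathsf G_\forall,\mathsf M_\exists,\sqcup)$ is PSPACE-complete on arbitrary finite Kripke structures.*

The algorithm modifies the usual LTL tableau [18]. It looks for a sequence of lassos instead of a single one. Let $\alpha$ be built from literals by $\wedge,\vee,\mathsf X,\mathsf G,\mathsf U_b$, with $\mathsf G$ regarded as primitive, and let $S$ be its set of subformulae.

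For a state $w$ of $K$, let $T_w$ be the team of traces from $w$, indexed by paths. For $N\subseteq S$, call $(w,N)$ *refutable* if $T_w\not\models\bigvee N$, where $\bigvee\emptyset=\bot$. A *refutation sequence* for $(w,N)$ consists of a path $w_0w_1\ldots$ from $w$ and sets $H_i\subseteq S$ with $N\subseteq H_0$, such that for all $i$:

- every literal in $H_i$ is false at $w_i$;
- if $\beta\wedge\gamma\in H_i$, then $\beta\in H_i$ or $\gamma\in H_i$;
- if $\beta\vee\gamma\in H_i$, then $\beta,\gamma\in H_i$;
- if $\mathsf X\beta\in H_i$, then $\beta\in H_{i+1}$;
- if $\beta\,\mathsf U_b\gamma\in H_i$, then $\gamma\in H_i$, and either $\beta\in H_i$ or $\beta\,\mathsf U_b\gamma\in H_{i+1}$;
- if $\mathsf G\beta\in H_i$, then $\beta\in H_i$ or $\mathsf G\beta\in H_{i+1}$.

Say that $\mathsf G\beta$ is *postponed* at $i$ if $\mathsf G\beta\in H_i$ and $\beta\notin H_i$. Write $(w,N)\leadsto(w',P)$ if $(w,N)$ has an ultimately periodic refutation sequence whose period starts at the state $w'$, and $P$ is the set of formulae postponed throughout the period. The following lemma is proved in the Appendix.

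**Lemma 17.** *A pair $(w,N)$ is refutable iff some finite $\leadsto$-chain leads from it to a pair of the form $(w',\emptyset)$.*

*Proof of Theorem 16.* Translate $\mathsf G_\forall$ and $\mathsf M_\exists$ by Lemma 5. The connective $\sqcup$ distributes over $\wedge$, $\vee$, $\mathsf X$ and the right argument of $\mathsf U_b$. So, as in [10], the input holds iff it holds for some choice of one disjunct at each occurrence of $\sqcup$. These choices can be enumerated in polynomial space. Each gives a formula $\alpha$ as above, with linearly many subformulae.

By Lemma 4(c), $\mathrm{Traces}(K)\not\models\alpha$ iff $(w,\{\alpha\})$ is refutable, where $w$ is the initial state. A chain as in Lemma 17 can be guessed step by step. One stores the current pair $(w_i,H_i)$, the first pair of the current period, and the formulae postponed throughout that period so far. Savitch's theorem gives membership in PSPACE.

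For hardness we use the standard encoding of computations [16]. Take a deterministic polynomial-space machine that runs forever unless it accepts. Let $K$ generate, after its initial state, all words over the configuration alphabet. Let $\theta_0$ say that the word does not begin with the initial configuration. Let $\theta$ say that the current symbol is accepting or that the local transition rule is violated here. Both can be written with literals, $\wedge$, $\vee$ and $\mathsf X$ in polynomial size.

The machine accepts iff every word violating $\theta_0$ eventually satisfies $\theta$. By König's lemma, this then happens within a common bound. So the machine accepts iff $\mathrm{Traces}(K)\models\mathsf X(\theta_0\vee\mathsf F_\exists\theta)$. ∎

## 6 Connections to HyperLTL

On finite teams, ideal formulae reduce to flat atoms by Lemma 4(b). On infinite teams they go beyond trace quantification, in contrast to the logics studied in [11].

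**Theorem 18.** *No HyperLTL sentence is equivalent, over countable sets of traces, to*
$$\varphi:=\top\vee(\mathsf G_\forall\mathsf F_\exists p\ \wedge\sim\mathsf F_\exists q).$$

*Proof.* For a nonempty prefix-closed set $A\subseteq\{\emptyset,\{p\}\}^*$, let $T_A=\{u\{q\}\{p\}^\omega:u\in A\}$. A subteam of $T_A$ refutes $\mathsf F_\exists q$ iff it is infinite. It satisfies $\mathsf G_\forall\mathsf F_\exists p$ iff for every $n$ there is an $m$ such that each member has $p$ somewhere between positions $n$ and $m$.

We claim that $T_A\models\varphi$ iff $A$ has a branch with infinitely many occurrences of $p$. Given such a branch, its prefixes index a suitable subteam. Conversely, the words $u$ indexing an infinite subteam accumulate at some branch of $A$. If that branch had no $p$ from position $n$ on, no bound $m$ would work for $n$.

Code a sequence $(n_1,\dots,n_k)$ of natural numbers by $\emptyset^{n_1}\{p\}\cdots\emptyset^{n_k}\{p\}$. A tree on $\mathbb N$ is ill-founded iff the prefixes of its codes form a set $A$ with such a branch. The ill-founded trees do not form a Borel set [9, Section 27]. Hence $\{A:T_A\models\varphi\}$ is not Borel.

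For a HyperLTL sentence, the corresponding set is Borel. Its quantifiers become countable unions and intersections over the words $u\in A$, and the truth of its matrix on fixed traces does not depend on $A$. ∎

## 7 Conclusion

We determined which sets of TeamCTL modalities are decidable in the presence of Boolean negation, with no restriction on teams or tefs. The decidable modalities let each trace choose its position independently, subject to a common bound. Such choices can be described by closed sets in a tree. The remaining modalities can force the traces into lock-step. We conclude with open questions.

- What is the exact complexity of TeamCTL$(\mathsf X,\mathsf F_\exists,\sim)$? We have not proved a lower bound matching Theorem 14.
- Which nestings of the unbounded asynchronous operators of [10] with $\mathsf F_\exists$ and $\mathsf G_\forall$ are decidable? Placing the former outside the latter expresses bounded response times, which our method does not cover.
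- Does the logic of ideal formulae have a simple complete axiomatisation?

## A Appendix

**Proof of Lemma 4.** Each claim is proved by induction on $\alpha$.

(a) Atoms, $\wedge$, $\vee$ and $\mathsf X$ are immediate. The formula $\alpha\to\beta$ clearly holds in the empty team and is closed under subteams. Suppose $T$ and $T'$ satisfy it, and $W\subseteq T\uplus T'$ satisfies $\alpha$. The two parts of $W$ satisfy $\alpha$, hence $\beta$, and so $W\models\beta$. The formula $\alpha\,\mathsf H\,\beta$ is an infinite conjunction of such implications.

By the induction hypothesis, $T\models\alpha\,\mathsf U_b\beta$ iff $T$ is a finite disjoint union of teams, each satisfying some $\alpha^{<i}\wedge\mathsf X^i\beta$. This property passes to subteams and finite unions.

(b) By (a) it suffices to consider teams with one member. On these, each clause becomes the classical one.

(c) Let $T$ and $T'$ have the same support. Their shifts have the same support, and their subteams have the same possible supports. This settles all cases except $\vee$ and $\mathsf U_b$. For those, take a witnessing partition of $T$. Put each member of $T'$ into the first part in which its trace occurs. Each new part has the support of a subteam of the corresponding old part, so (a) and the induction hypothesis apply. ∎

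**Proof of Lemma 5.** Suppose $\tau$ and $k$ witness $T\models\alpha\,\mathsf U_\exists\varphi$. If $k=0$, then $T\models\varphi$. Otherwise $T\models\alpha$. For $i\le k$, let $T_i$ consist of the members with $\tau(k)(t)=i$. For $m<i$, each member of $T_i$ is at position $m$ at some global time $j<k$. So $T_i[m]$ is a finite union of subteams of the teams $T[\tau(j)]$ with $j<k$, and it satisfies $\alpha$. Hence $T\models\alpha\,\mathsf U_b\varphi$.

Conversely, $\varphi$ implies $\alpha\,\mathsf U_\exists\varphi$. So suppose that $T\models\alpha$ and that $T_0,\dots,T_n$ witness $\alpha\,\mathsf U_b\varphi$. We may assume $n\ge1$ and $T_n\neq\emptyset$, since otherwise we can lower $n$ or have $T\models\varphi$. For $t\in T_i$, put
$$\tau(j)(t)=\min(j,\max(i-1,0))\ \text{ for }j<n,\qquad\tau(n)(t)=i.$$
After time $n$, advance all members at every step. The members of $T_n$ advance at every step, so $\tau$ is a tef. For $j<n$, the team $T[\tau(j)]$ is the union of $T_0\subseteq T$ and teams $T_i[m]$ with $m<i$. So it satisfies $\alpha$. Finally, $T[\tau(n)]\models\varphi$.

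The equivalence for $\mathsf M_\exists$ follows, because $\alpha\,\mathsf U_b(\alpha\wedge\varphi)$ is implied by $\alpha\wedge\varphi$ and implies $\alpha$. Also $\mathsf F_\exists{\sim}\alpha\equiv\top\mathsf U_b{\sim}\alpha$. By Lemma 4(a), this holds iff $T[n]\not\models\alpha$ for some $n$. Hence $\mathsf G_\forall\alpha\equiv\mathsf G\alpha$. ∎

**Proof of Lemma 17.** Let $z$ be an ultrafilter on the set of paths from $w$. We identify sets of paths with subteams of $T_w$. Write $z\models_i\beta$ if $A[i]\models\beta$ for some $A\in z$. Say that $z$ *refutes* $N$ if $z\not\models_0\beta$ for all $\beta\in N$. By Lemma 4(a) and the ultrafilter theorem, $(w,N)$ is refutable iff some $z$ refutes $N$.

The ultrafilter determines a path $w_0w_1\ldots$, where $w_i$ is the $i$th state of $z$-almost all paths. Along this path, $z\models_i$ obeys the classical LTL clauses for literals, $\wedge$, $\vee$, $\mathsf X$ and $\mathsf U_b$. This is because $z$ is closed under finite intersections and contains one part of every finite partition of a set in $z$. For $\mathsf G$ we have
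$$z\models_i\mathsf G\beta\quad\text{iff}\quad z\models_i\beta\ \text{ and }\ z\models_{i+1}\mathsf G\beta.\tag{5}$$
Moreover, if $z\not\models_i\beta$ for all $\beta\in P$, then $(w_i,P)$ is refutable. Indeed, let $A\in z$ be the set of paths whose $i$th state is $w_i$. If $T_{w_i}\models\bigvee P$, then $A[i]\models\bigvee P$ by Lemma 4(a) and (c), which is a contradiction.

*Soundness.* Every pair $(w',\emptyset)$ is refutable. So it suffices to show that if $(w,N)\leadsto(w',P)$ and some $z'$ refutes $P$ at $w'$, then $(w,N)$ is refutable.

Let the periods of the refutation sequence $(w_i,H_i)$ start at positions $n_1<n_2<\cdots$. Let $z_k$ be the image of $z'$ under prefixing paths with $w_0\ldots w_{n_k-1}$. Fix a nonprincipal ultrafilter on the indices $k$, and put $A\in z$ iff $A\in z_k$ for almost all $k$. Then $z$ is an ultrafilter whose path is $w_0w_1\ldots$.

Let $\mathsf G\beta\in P$. By (5), $z_k\not\models_i\mathsf G\beta$ whenever $i\le n_k$. Every $A\in z$ belongs to infinitely many $z_k$. Hence $z\not\models_i\mathsf G\beta$ for all $i$.

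Induction on $\beta$ now shows that $\beta\in H_i$ implies $z\not\models_i\beta$. Only the case $\mathsf G\beta\in H_i$ is not classical. If $\beta\in H_j$ for some $j\ge i$, apply the induction hypothesis and (5). Otherwise $\mathsf G\beta$ is postponed from $i$ on, and so it lies in $P$. Thus $z$ refutes $N$.

*Completeness.* If $z$ refutes $N$, the sets $H_i=\{\beta\in S:z\not\models_i\beta\}$ form a refutation sequence along the path of $z$. Choose $i<j$ with $(w_i,H_i)=(w_j,H_j)$, and repeat that segment forever. This gives $(w,N)\leadsto(w_i,P)$. Since $P\subseteq H_i$, the pair $(w_i,P)$ is refutable. The set $P$ consists of $\mathsf G$-formulae.

It remains to make progress from a refutable pair $(w,N)$ with $N=\{\mathsf G\beta_1,\dots,\mathsf G\beta_r\}$ and $r\ge1$.

**Claim.** *Some $z$ refutes $N$ and has $z\not\models_n\beta_j$ for some $j$ and $n$.*

Suppose not. By (5), it follows that $T_w\models\mathsf X^n\beta_j\vee\bigvee_{l\ne j}\mathsf G\beta_l$ for all $j$ and $n$. Enumerate these pairs as $(j_s,n_s)$ for $s\in\mathbb N$, and fix partitions
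$$T_w=A_s\uplus\biguplus_{l\ne j_s}B_{s,l},\qquad A_s\models\mathsf X^{n_s}\beta_{j_s},\qquad B_{s,l}\models\mathsf G\beta_l .$$
Put a member $t$ into $V_l$ if $t\in B_{s,l}$ for the least $s$ with $t\notin A_s$. If there is no such $s$, put $t$ into $V_1$. Given $l$ and $n$, let $(j_s,n_s)=(l,n)$. Then $V_l$ is contained in the union of $A_s$ and the finitely many sets $B_{s',l}$ with $s'\le s$. So $V_l\models\mathsf X^n\beta_l$. As $n$ was arbitrary, $V_l\models\mathsf G\beta_l$ for every $l$. This contradicts refutability and proves the Claim.

Number the formulae in $S$ so that proper subformulae come earlier. The *weight* of a subset of $S$ is the sum of $2^k$ over the numbers $k$ of its elements.

Take $z$ as in the Claim. Let $N'\neq\emptyset$ consist of those $\mathsf G\beta\in N$ with $z\not\models_m\beta$ for some $m$. Let $\mathsf G\gamma$ be the last element of $N'$, and fix $n$ with $z\not\models_n\gamma$. Let $S'$ consist of $N$ and all subformulae of formulae in $N'$. Define $H_i=\{\beta\in S':z\not\models_i\beta\}$, but omit $\mathsf G\gamma$ for $i>n$.

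This is a refutation sequence for $(w,N)$. Indeed, by (5), every formula of $N\setminus N'$ belongs to all the $H_i$. The formula $\mathsf G\gamma$ belongs to $H_0,\dots,H_n$, we have $\gamma\in H_n$, and $\mathsf G\gamma$ is not a proper subformula of any formula in $N'$. The remaining conditions follow from the clauses for $z\models_i$.

Choose a repeated segment after position $n$. As before, we obtain $(w,N)\leadsto(w',P)$ with $(w',P)$ refutable. Now $\mathsf G\gamma\in N\setminus P$, and every element of $P\setminus N$ precedes $\mathsf G\gamma$. So $P$ has smaller weight than $N$. After finitely many such steps we reach the empty set. ∎
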